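\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}

\title{Automorphism groups of smooth Gushel--Mukai threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups that act faithfully on smooth complex Gushel--Mukai threefolds. Ten of them are maximal, and we realize these by explicit equations. Exactly $32$ groups occur as the full automorphism group.
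\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. A \emph{Gushel--Mukai threefold} (GM threefold for short) is a smooth Fano threefold $X$ with ${\rm Pic}(X)=\Z K_X$ and $(-K_X)^3=10$. These varieties were described by Gushel and Mukai (\cite{Gu82}, \cite{Mu89}), and they are closely related to EPW sextics and to the rationality problem (\cite{DIM12}, \cite{DK18}). The group $\Aut(X)$ is always finite, and it is trivial for general $X$ (\cite{DIM12}, \cite{DK18}, \cite{KPS18}). Among the other Fano threefolds of Picard number one, the possible groups are known for cubic threefolds (\cite{WY20}), and for quartic threefolds and quartic double solids (\cite{Zh26}). For GM threefolds we are aware only of individual examples (see \cite{DM22}, \cite{ACKM25}). We give the complete answer; the groups and the equations are described in Section \ref{s:ex}.

\begin{theorem}[Theorem \ref{thm:main}]
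The finite groups acting faithfully on GM threefolds are, up to isomorphism, the subgroups of the following $10$ groups:
\begin{gather*}
C_2\times A_5,\quad C_2\times S_4,\quad \GL(2,3),\quad C_4\times D_{10},\quad D_8\rtimes C_4,\\
C_4\times S_3,\quad C_2\times D_{12},\quad C_3\rtimes D_8,\quad C_{14},\quad C_{11}.
\end{gather*}
Exactly $32$ groups occur as the full automorphism group of a GM threefold.
\end{theorem}

In particular $|\Aut(X)|\le 120$, and the possible orders of an automorphism are $1,\dots,8,10,11,12,14,20$. A GM threefold with an automorphism of order $11$ was found by Debarre and Mongardi, who proved that it is irrational (\cite{DM22}). The example with $C_2\times A_5$ comes from the pencil of icosahedral surfaces studied in \cite{CS16}.

A GM threefold is given by one quadratic equation $Q$ on a quintic del Pezzo fourfold or threefold. This turns the problem into one about semi-invariants of finite subgroups of $\GL(2,\C)$ or $\PGL(2,\C)$. For a diagonal group, smoothness at the coordinate points forces certain monomials to occur in $Q$, and these restrict the eigenvalues. This technique is used for hypersurfaces in \cite{OY19} and \cite{WY20}. Here the coordinate points do not suffice, and we obtain further conditions from torus-invariant curves and surfaces (Propositions \ref{pp:crit} and \ref{pp:critsp}). They determine the abelian groups, and the non-abelian groups follow from these. A count of parameters then decides which subgroups are full automorphism groups. No computer calculation is used.

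\section{Notation and conventions}

We put $\xi_n=e^{2\pi i/n}$, and $S^n$ denotes the space of binary forms of degree $n$. If $x$ is a homogeneous coordinate, then $P_x$ is the point at which all the other coordinates vanish. We write $m\in Q$ if the monomial $m$ has a nonzero coefficient in $Q$.

We use the following symbols for finite groups:

$C_n$: the cyclic group of order $n$;

$D_{2n}$: the dihedral group of order $2n$, so that $D_4=C_2^2$;

$S_n$, $A_n$: the symmetric and alternating groups;

$Q_8$, $SD_{16}$: the quaternion and semidihedral groups of orders $8$ and $16$;

$C_3\rtimes C_4$: the dicyclic group of order $12$.

The groups $C_3\rtimes D_8$ and $D_8\rtimes C_4$ are specified in Example \ref{ex}.

\section{Examples and main theorem}\label{s:ex}

Let $M\subset\P^7$ be the quintic del Pezzo fourfold, with coordinates $u$, $a_0,\dots,a_3$, $h_0,h_1,h_2$ and equations
\begin{equation}\label{eq:M}
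\begin{gathered}
uh_0=a_0a_2-a_1^2,\quad uh_1=a_0a_3-a_1a_2,\quad uh_2=a_1a_3-a_2^2,\\
a_0h_2-a_1h_1+a_2h_0=0,\qquad a_1h_2-a_2h_1+a_3h_0=0.
\end{gathered}
\end{equation}
It contains the plane $\Pi=\{u=a_0=\dots=a_3=0\}$. One has
\[
\Aut(M)=\C^4\rtimes L,\qquad L=\GL(2,\C)
\]
(\cite[Theorem 6.6]{PV99}, \cite[Section 3]{DIM12}, \cite[Section 5]{PZ18}). Here $\C^4$ acts by translations on the chart $u=1$. The group $L$ fixes $u$, and acts on the spans of the $a_i$ and of the $h_j$ as $S^3\otimes\det^{-1}$ and $S^2$.

Let $T\subset L$ be the diagonal torus. A form has \emph{weight} $(p,q)$ if $\Diag(t_1,t_2)$ multiplies it by $t_1^pt_2^q$. Thus $u$, $a_i$, $h_j$ have weights $(0,0)$, $(2-i,i-1)$, $(2-j,j)$. The involution $\sigma=\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$ acts by $a_i\mapsto a_{3-i}$, $h_j\mapsto h_{2-j}$, and exchanges $p$ and $q$. The $31$-dimensional space $H^0(M,\mathcal O(2))$ has the following weights, where exponents are multiplicities:
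\begin{equation}\label{eq:weights}
\begin{gathered}
(0,0);\qquad (2,-1),\ (1,0),\ (0,1),\ (-1,2);\\
(4,-2),\ (3,-1),\ (2,0)^2,\ (1,1)^2,\ (0,2)^2,\ (-1,3),\ (-2,4);\\
(4,-1),\ (3,0)^2,\ (2,1)^2,\ (1,2)^2,\ (0,3)^2,\ (-1,4);\\
(4,0),\ (3,1),\ (2,2)^2,\ (1,3),\ (0,4).
\end{gathered}
\end{equation}

Let $V\subset\P^6$ be the quintic del Pezzo threefold. It consists of the binary sextics $\sum\binom6i b_iz_0^{6-i}z_1^i$ with
\begin{equation}\label{eq:V}
\begin{gathered}
b_0b_4-4b_1b_3+3b_2^2=0,\qquad b_0b_5-3b_1b_4+2b_2b_3=0,\\
b_0b_6-9b_2b_4+8b_3^2=0,\\
b_1b_6-3b_2b_5+2b_3b_4=0,\qquad b_2b_6-4b_3b_5+3b_4^2=0.
\end{gathered}
\end{equation}
One has $\Aut(V)=\PGL(2,\C)$ and $H^0(V,\mathcal O(2))=S^{12}\oplus S^8\oplus\C\Theta$. The invariant quadric $\Theta$ cuts out the reduced surface $F=\{\ell^5m\}$, where $\ell,m$ run over linear forms. This surface is smooth outside the curve $C=\{\ell^6\}$ (see \cite{MU83}, \cite{CS16}).

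We give $b_i$ the weight $i-3$. The rotation $r_N\in\PGL(2,\C)$ of order $N$ multiplies a form of weight $k$ by $\xi_N^k$. The involution $s$ exchanging $z_0$ and $z_1$ sends $b_ib_j$ to $b_{6-i}b_{6-j}$, so it fixes all quadrics of weight $0$. In $H^0(V,\mathcal O(2))$ the weight $0$ has multiplicity $3$, the weights $\pm1,\dots,\pm4$ have multiplicity $2$, and $\pm5,\pm6$ have multiplicity $1$.

\begin{theorem}[{\cite{Gu82}, \cite{Mu89}, \cite[Section 4]{DIM12}, \cite[Sections 2, 3]{DK18}}]\label{thm:known}
The GM threefolds are the varieties $X$ of the following two types. In both cases $\Aut(X)$ is finite.

(1) (Ordinary) $X$ is a smooth divisor $\{Q=0\}$ with $Q\in H^0(M,\mathcal O(2))$. The group $\Aut(X)$ is the stabilizer of $X$ in $\Aut(M)$. It is trivial for general $Q$.

(2) (Special) $X$ is the double cover $w^2=Q$ of $V$, where $Q\in H^0(V,\mathcal O(2))$ defines a smooth divisor. Every automorphism of $X$ descends to $V$.
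\end{theorem}

In the special case, let $H\subset\PGL(2,\C)$ be the stabilizer of $\C Q$, and let $\chi$ be its character on this line. Then
\begin{equation}\label{eq:lift}
\Aut(X)=H_\chi:=\{(g,c)\in H\times\C^*\mid c^2=\chi(g)\}.
\end{equation}
In the ordinary case, a finite subgroup of $\Aut(M)$ fixes the barycenter of an orbit in the chart $u=1$. So it is conjugate into $L$ by a translation.

\begin{example}\label{ex}
The constants $c,c',c''$ below are general. The first three examples are ordinary. Put $\tau=a_0a_1+a_2a_3$ and $\Delta=h_1^2-4h_0h_2$.

(1) $Q=u^2+c\tau+c'\Delta$. The stabilizer $G_1\subset L$ of $\tau$ and $\Delta$ is isomorphic to $\GL(2,3)$, of order $48$ (see Section \ref{s:nonab}). It contains $\sigma$ and $\Diag(\xi_8,\xi_8^3)$.

(2) $Q=u^2+a_0^2+a_3^2+ch_1^2+c'h_0h_2$. The group $G_2$ is generated by $\Diag(\xi_6,\xi_6^{-1})$, $\Diag(1,-1)$ and $\sigma$. It has order $24$, and we denote it by $C_3\rtimes D_8$.

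(3) $Q=ua_0+h_0h_1+a_3h_2$ (cf.\ \cite{DM22}), with $G_3=\langle\Diag(\xi_{11}^2,\xi_{11}^{-1})\rangle\cong C_{11}$.

The other examples are special, and $G_i=H_\chi$.

(4) $Q=\Theta+c\Phi$, where $\Phi\in S^{12}$ is the icosahedral form. Here $H=A_5$ and $G_4\cong C_2\times A_5$, of order $120$.

(5) $Q=\Theta+cf^2+c'\Psi$, where $f\in S^6=H^0(V,\mathcal O(1))$ is the octahedral form and $\Psi\in S^8$ is its Hessian. Here $H=S_4$ and $G_5\cong C_2\times S_4$, of order $48$.

(6) $Q=\Theta+c(b_0^2+b_6^2)$. Here $H=\langle r_6,s\rangle$ and $G_6\cong C_2\times D_{12}$, of order $24$.

(7) $Q=b_0b_1+b_5b_6$. Here $H=\langle r_{10},s\rangle$ and $G_7\cong C_4\times D_{10}$, of order $40$.

(8) $Q=b_1^2-b_0b_2+b_5^2-b_4b_6$. Here $H=\langle r_8,s\rangle$. The group $G_8$ has order $32$ and is the semidirect product $D_8\rtimes C_4$ of $\ker\chi$ and $\langle(r_8s,\xi_4)\rangle$.

(9) $Q=b_0b_3-b_1b_2+b_3b_6-b_4b_5$. Here $H=\langle r_6,s\rangle$ and $G_9\cong C_4\times S_3$, of order $24$.

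(10) $Q=b_1^2+cb_0b_2+c'b_3b_6+c''b_4b_5$. Here $H=\langle r_7\rangle$ and $G_{10}\cong C_{14}$.
\end{example}

These threefolds are smooth by Propositions \ref{pp:smord} and \ref{pp:smsp}.

\begin{theorem}\label{thm:main}
(i) A finite group acts faithfully on some GM threefold if and only if it is isomorphic to a subgroup of one of $G_1,\dots,G_{10}$. None of these ten groups embeds into another.

(ii) The automorphism groups of special GM threefolds are exactly the following $20$ groups:
\begin{gather*}
C_2,\ C_4,\ C_6,\ C_{12},\ C_{14},\ C_2^2,\ C_2^3,\ C_2\times C_4,\ C_2\times C_8,\\
D_{12},\ D_{20},\ C_3\rtimes C_4,\ C_2\times D_8,\ C_2\times D_{12},\ C_4\times S_3,\\
D_8\rtimes C_4,\ C_4\times D_{10},\ C_2\times A_4,\ C_2\times S_4,\ C_2\times A_5.
\end{gather*}

(iii) Exactly $12$ further groups occur as automorphism groups of ordinary GM threefolds:
\[
1,\ C_3,\ C_7,\ C_8,\ C_{11},\ S_3,\ D_8,\ Q_8,\ D_{10},\ SD_{16},\ C_3\rtimes D_8,\ \GL(2,3).
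\]
\end{theorem}

The proof is completed in Section \ref{s:proof}.

\section{Smoothness}

We call a quadric $Q$ on $M$ or $V$ \emph{smooth} if it defines a smooth divisor. Let $\Sigma(Q)$ be the set of weights in which $Q$ has a nonzero component. We always write $Q$ using only monomials of these weights.

By \eqref{eq:M} and \eqref{eq:V}, the variables in the middle column below are local coordinates at $P_x$ in the chart $x=1$, and the remaining variables vanish there to order at least two. The set $\Sigma_x$ consists of the weights of $x^2$ and of the products of $x$ with the local coordinates.
\[
\begin{array}{c|l|l}
x&\text{local coordinates}&\Sigma_x\\ \hline
u&a_0,a_1,a_2,a_3&(0,0),(2,-1),(1,0),(0,1),(-1,2)\\
a_0&u,a_1,h_0,h_1&(4,-2),(2,-1),(3,-1),(4,-1),(3,0)\\
h_0&a_0,a_1,h_1,h_2&(4,0),(4,-1),(3,0),(3,1),(2,2)\\
h_1&a_0,a_3,h_0,h_2&(2,2),(3,0),(0,3),(3,1),(1,3)\\ \hline
b_0&b_1,b_2,b_3&-6,-5,-4,-3\\
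b_1&b_0,b_2,b_5&-4,-5,-3,0
\end{array}
\]
The rows for $a_3,h_2,b_6,b_5$ are obtained by applying $\sigma$ or $s$. Except for $x=h_1,b_1,b_5$, the whole chart $x=1$ is an affine space with the listed coordinates. Reading off constant and linear terms gives the following.

\begin{lemma}\label{lem:pt}
The point $P_x$ is not a singular point of $\{Q=0\}$ if and only if $x^2\in Q$ or $xz\in Q$ for one of the local coordinates $z$. In particular, if $Q$ is smooth, then $\Sigma(Q)$ meets every $\Sigma_x$.
\end{lemma}

We will also use the following observation. Let $I$ be the ideal of a coordinate axis with parameter $t$, and let $z\in I$.
\begin{equation}\label{eq:axis}
\begin{gathered}
\text{If $Q\equiv\varphi(t)z \bmod I^2$ for a non-constant polynomial $\varphi$,}\\
\text{then $\{Q=0\}$ is singular at the roots of $\varphi$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{pp:crit}
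Let $Q$ be a smooth quadric on $M$. For each of the following conditions, $\Sigma(Q)$ contains a weight $(p,q)$ satisfying it:
\begin{gather*}
{\rm(a)}\ p+q=4;\qquad {\rm(b)}\ q\text{ is even};\qquad {\rm(c)}\ p+q\not\equiv1\bmod 3;\\
{\rm(d)}\ p\ge3;\qquad {\rm(e)}\ p\not\equiv1\bmod3.
\end{gather*}
Moreover, {\rm(f)} $\Sigma(Q)$ meets $\Lambda_0$ or meets at least two of $\Lambda_1,\Lambda_2,\Lambda_3$, where
\begin{align*}
\Lambda_0&=\{(0,0),(2,-1),(4,-2)\},&\Lambda_1&=\{(1,0),(3,-1)\},\\
\Lambda_2&=\{(0,1),(2,0),(4,-1)\},&\Lambda_3&=\{(-1,2),(1,1),(3,0)\}.
\end{align*}
The same statements hold with $p$ and $q$ exchanged.
\end{proposition}

\begin{proof}
In each case we suppose that the assertion fails.

(a), (b) Every surface in the GM threefold $\{Q=0\}$ has degree divisible by $10$. In case (a), $Q$ vanishes on the plane $\Pi$. In case (b), it vanishes on $\{u=1,\ a_0=a_2=0\}$, because $a_1$ and $a_3$ have even $q$. The closure of this surface is a cubic scroll.

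(c) We have $Q=u\,l(a)+r(h)$ with $l$ linear and $r$ quadratic. The twisted cubic $M\cap\{u=h_0=h_1=h_2=0\}$ contains a point with $l=0$. Both $Q$ and $dQ$ vanish there.

(d) Lemma \ref{lem:pt} at $P_{h_0}$ gives $h_0h_2\in Q$. In the chart $a_0=1$, the coordinates $u,a_1,h_1,h_0$ have $p=-2,-1,-1,0$, and all terms of $Q$ have $p\le-2$. Hence $Q\equiv\varphi(h_0)u$ modulo $(u,a_1,h_1)^2$. The monomials of weight $(2,2)$ satisfy $h_0h_2\equiv-uh_0^3$ and $h_1^2\equiv0$. So $\varphi$ is not constant, and \eqref{eq:axis} applies.

(e) Lemma \ref{lem:pt} at $P_{h_2}$ gives $h_1h_2\in Q$. In the chart $u=1$, the coordinates $a_0,\dots,a_3$ have $p=2,1,0,-1$. Hence $Q\equiv\varphi(a_2)a_1$ modulo $(a_0,a_1,a_3)^2$. The only monomial of weight $(1,3)$ is $h_1h_2\equiv a_1a_2^3$, so \eqref{eq:axis} applies.

(f) In the chart $u=1$, the terms $a_0^j$ of $Q$ have weights in $\Lambda_0$, and the terms $a_0^ja_i$ with $i\ge1$ have weights in $\Lambda_i$. Hence $Q\equiv\varphi(a_0)a_i$ modulo $(a_1,a_2,a_3)^2$ for some $i\geq 1$. By Lemma \ref{lem:pt} at $P_{a_0}$, one of $a_0a_1$, $a_0h_0$, $a_0h_1$ is in $Q$. These are congruent to $a_0a_1$, $a_0^2a_2$, $a_0^2a_3$. The only other monomial of one of these weights is $a_1h_0\equiv0$. So \eqref{eq:axis} applies again.

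The last statement follows by applying $\sigma$.
\end{proof}

\begin{proposition}\label{pp:critsp}
Let $Q$ be a smooth quadric on $V$ and let $n\in\{3,4\}$. If all elements of $\Sigma(Q)$ are congruent to $k$ modulo $n$, then $n$ divides $k$.
\end{proposition}

\begin{proof}
Suppose not. By applying $s$ we may replace $k$ by $-k$.

Let $n=3$ and $k=1$. Lemma \ref{lem:pt} at $P_{b_6}$ gives $b_4b_6\in Q$. In the chart $b_0=1$, the weights show that $Q\equiv\varphi(b_3)b_1$ modulo $(b_1,b_2)^2$. The monomials of weight $4$ satisfy $b_4b_6\equiv-32b_1b_3^3$ and $b_5^2\equiv0$. This contradicts \eqref{eq:axis}.

Let $n=4$. The case $k=2$ is excluded by $\Sigma_{b_1}$, so let $k=3$. Lemma \ref{lem:pt} at $P_{b_5}$ gives $b_4b_5\in Q$. In the chart $b_1=1$, the functions $b_0,b_2,b_5$ are local coordinates along the whole $b_5$-axis, and modulo $(b_0,b_2)^2$ we have
\begin{equation}\label{eq:line}
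b_3\equiv0,\qquad b_4\equiv\tfrac13b_0b_5,\qquad b_6\equiv3b_2b_5.
\end{equation}
The weights show that $Q\equiv\varphi(b_5)b_0$. The monomials of weight $3$ satisfy $b_4b_5\equiv\frac13b_0b_5^2$ and $b_3b_6\equiv0$. This again contradicts \eqref{eq:axis}.
\end{proof}

We now turn to the existence of smooth quadrics. By Bertini's theorem, a general member of a linear system only has to be examined along the base locus.

\begin{proposition}\label{pp:smord}
On $M$, a general member of each of the following systems is smooth:
\begin{align*}
W_1&=\langle u^2,\tau,\Delta\rangle,&W_4&=\langle u^2,a_0a_3,a_0h_0,a_3h_2,h_1^2,h_0h_2\rangle,\\
W_2&=\langle u^2,a_0^2,a_3^2,h_1^2,h_0h_2\rangle,&W_5&=\langle ua_1,a_0h_0,a_2a_3,h_1^2,h_0h_2\rangle,\\
W_3&=\langle ua_0,h_0h_1,a_3h_2\rangle,&W_6&=\langle ua_1,a_3^2,a_0h_1,a_1h_0,h_2^2\rangle.
\end{align*}
In particular, Examples \ref{ex} (1)--(3) are smooth.
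\end{proposition}

\begin{proof}
The last assertion follows from the first after rescaling by $T$. To compute base loci, note that a point of $M\setminus\Pi$ with $u=0$ satisfies, up to scalar, either $a=(1,t,t^2,t^3)$ and $h_2=th_1-t^2h_0$, or $a=(0,0,0,1)$ and $h_0=0$.

Let $P$ be a base point of $W_1$. If $P\in\Pi$, then $dQ\ne0$ at $P$, because $Q|_\Pi$ defines the smooth conic $\Delta=0$. Otherwise the $\SL(2,\C)$-orbit of $P$ lies in $\{u=\Delta=0\}$ and maps submersively onto the twisted cubic $a=(1,t,t^2,t^3)$. On that curve $\tau=t+t^5$ has six simple zeros, counting $t=\infty$. So again $dQ\ne0$.

For $W_2,\dots,W_6$, Lemma \ref{lem:pt} shows that no coordinate point is singular. The systems $W_2$ and $W_4$ have no other base points. The system $W_3$ has the base lines $h_0h_1=0$ in $\Pi$, along which $d(Q|_\Pi)\neq0$ away from $P_{h_2}$. All remaining base points lie on the axes in the following table. On each of them the indicated derivative is a nonzero constant, namely the coefficient of the indicated monomial.
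\[
\begin{array}{c|c|l|c|c}
\text{system}&\text{chart}&\text{axes}&\text{derivative}&\text{monomial}\\ \hline
W_3&u=1&a_1,\ a_2,\ a_3&\partial Q/\partial a_0&ua_0\\
&a_0=1&a_1,\ h_0,\ h_1&\partial Q/\partial u&ua_0\\
&a_3=1&h_1&\partial Q/\partial h_2&a_3h_2\\ \hline
W_5&u=1&a_0,\ a_2,\ a_3&\partial Q/\partial a_1&ua_1\\
&a_3=1&h_2&\partial Q/\partial a_2&a_2a_3\\ \hline
W_6&u=1&a_0&\partial Q/\partial a_1&ua_1\\
&a_0=1&h_0&\partial Q/\partial h_1&a_0h_1\\
&h_0=1&h_1&\partial Q/\partial a_1&a_1h_0
\end{array}
\]
Thus $dQ\neq0$ at every base point.
\end{proof}

\begin{proposition}\label{pp:smsp}
The quadrics in Examples \ref{ex} (4)--(10) are smooth.
\end{proposition}

\begin{proof}
(4), (6). Write $Q=\Theta+cR$. The restriction of $R$ to $C$ is the icosahedral form or $1+t^{12}$, so it has simple zeros. Let $Z$ be the set of points of $\{\Theta=R=0\}$ at which $vR=0$ for all $v\in\mathfrak{sl}_2$. At a base point outside $Z$ we have $vQ=c\,vR\ne0$ for some $v$. The compact set $Z$ does not meet $C$, so $d\Theta\ne0$ on $Z$. Hence $dQ\ne0$ on the whole base locus for small $c\ne0$. It follows that $Q$ is smooth for general $c$.

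(5). Pull back to $\P^1\times\P^1$ by $(\ell,m)\mapsto\ell^5m\in F$. By equivariance, $f$ becomes the first polar of the octahedral form, of bidegree $(5,1)$. This polar is irreducible, since the octahedral form has simple roots. Likewise $\Psi$ becomes a nonzero multiple of $(\ell\wedge m)^2\Psi(\ell)$. So the base locus of $\langle\Theta,f^2,\Psi\rangle$ is finite, and it suffices to find, at each base point, a member with nonzero differential.

Outside $C$ we take $\Theta$. A base point on $C$ corresponds to a root of the octahedral form, which is not a root of its Hessian. Move this point to $P_{b_0}$. Then $\Psi$ has a nonzero component of weight $-4$. As $S^8$ vanishes on $C$, this component is a multiple of $b_0b_2-b_1^2$. So $d\Psi\ne0$ by Lemma \ref{lem:pt}.

(7), (8), (9). Write $Q=Q_-+Q_+$, where $Q_-$ has negative weight and $Q_+=sQ_-$. A general member of $\langle Q_-,Q_+\rangle$ is equivalent to $Q$ under the torus, so it suffices to consider points with $Q_-=Q_+=0$. In the chart $b_0=1$ the surface $Q_-=0$ is smooth, and \eqref{eq:V} gives the restriction of $Q_+$ to it:
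\[
\begin{array}{c|l|l}
&Q_-=0&\text{restriction of }Q_+\\ \hline
(7)&b_1=0&2b_2b_3(27b_2^3+8b_3^2)\\
(8)&b_2=b_1^2&4b_1b_3(b_3-b_1^3)(8b_3-9b_1^3)\\
(9)&b_3=b_1b_2&-12b_1b_2^2(b_1^2-b_2)(4b_1^2-5b_2)
\end{array}
\]
The curves defined by these restrictions are smooth, except at the origin and, in (9), along $b_2=0$. At those points $b_3=\dots=b_6=0$, so $dQ=dQ_-\ne0$. The chart $b_6=1$ is symmetric.

It remains to treat $V\cap\{b_0=b_6=0\}$. This is the union of the line $P_{b_1}P_{b_5}$ and the quartic $(0:1:2t:3t^2:4t^3:4t^4:0)$. It is reduced because $V$ has degree $5$. Hence $db_0$ and $db_6$ are independent on it away from $P_{b_1}$ and $P_{b_5}$. These two points are not singular by Lemma \ref{lem:pt}. In (7) we get $dQ=b_1db_0+b_5db_6\ne0$. In (8) there is no base point on this curve. In (9) the base points form the line, where $Q\equiv-b_2-\frac13b_0b_5^2$ by \eqref{eq:line}.

(10). The base locus consists of $P_{b_0}$ and the line $P_{b_5}P_{b_6}$. Lemma \ref{lem:pt} applies at $P_{b_0}$ and $P_{b_5}$. Along the line, in the chart $b_6=1$, we have $\partial Q/\partial b_3=c'\ne0$.
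\end{proof}

\section{Abelian subgroups in the ordinary case}

\begin{theorem}\label{thm:ab}
Let $A\subset T$ be a finite group acting on a smooth quadric $Q$ on $M$ by a character $\chi$. Suppose that $|A|\notin\{1,2,3,4,6\}$. Then, up to conjugation by $\sigma$, one of the following holds.

(i) $A$ is isomorphic to $C_7$ or $C_{11}$, and $\chi$ is not trivial.

(ii) $A=\langle\Diag(-1,\xi_8)\rangle$.

(iii) $\chi$ is trivial, and $A$ is one of
\[
\langle\Diag(\xi_5,\xi_5^{-1})\rangle,\qquad\langle\Diag(\xi_8,\xi_8^3)\rangle,\qquad\langle\Diag(\xi_6,\xi_6^{-1}),\Diag(1,-1)\rangle.
\]
In case (iii), $u^2\in Q$, and $Q$ becomes $\sigma$-invariant after rescaling by $T$.
\end{theorem}

\begin{proof}
Write the character group $\widehat A$ additively. It is generated by the images $x,y$ of the weights $(1,0)$, $(0,1)$. Let $\Sigma$ be the set of weights in \eqref{eq:weights} with $px+qy=\chi$. Since $\Sigma\supset\Sigma(Q)$, it satisfies the conclusions of Lemma \ref{lem:pt} and Proposition \ref{pp:crit}.

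If $\Sigma$ contains one of $(2,2),(3,1),(1,3)$, we pair this weight with an element of $\Sigma\cap\Sigma_u$. Otherwise $\Sigma$ contains $(3,0)$ or $(0,3)$, because it meets $\Sigma_{h_1}$, and it contains $(4,0)$ or $(0,4)$ by Proposition \ref{pp:crit} (a). So, up to $\sigma$, the set $\Sigma$ contains one of ten pairs of weights: the three pairs treated first below, or one of the seven pairs in Table \ref{tab:ab}.

\emph{The pair $(2,-1),(2,2)$.} Here $3y=0$. By Proposition \ref{pp:crit} (d), $x$ or $2x$ lies in $\langle y\rangle$. So $|A|$ divides $6$, contrary to the assumption.

\emph{The pair $(1,0),(1,3)$.} Again $3y=0$. Since $\Sigma$ meets $\Sigma_{a_0}$, the group $\widehat A/\langle y\rangle$ has order at most $3$. If its order were $3$, then all weights in $\Sigma$ would have $p\equiv1\bmod3$, contrary to Proposition \ref{pp:crit} (e). So $|A|$ divides $6$ here too.

\emph{The pair $(0,0),(2,2)$.} Here $\chi=0$ and $2x+2y=0$. The set $\Sigma_{a_0}$ gives one of the relations
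\[
4x=2y,\qquad y=2x,\qquad y=3x,\qquad y=4x,\qquad 3x=0.
\]
Accordingly, $\widehat A$ is a quotient of $\Z/6\times\Z/2$, $\Z/6$, $\Z/8$, $\Z/10$ or $\Z/6$. In the fourth case $|A|\ne10$, since $p+4q$ takes the values $14,7,11,15,12$ on $\Sigma_{a_3}$. This leaves the three groups in (iii). For them $\Sigma$ is, respectively,
\begin{gather*}
\{(0,0),(1,1),(2,2),(4,-1),(-1,4)\},\\
\{(0,0),(2,2),(3,-1),(-1,3)\},\qquad\{(0,0),(2,2),(4,-2),(-2,4)\}.
\end{gather*}
Monomials of weight $(p,p)$ are $\sigma$-invariant. In each case the last two weights belong to two monomials exchanged by $\sigma$. By Lemma \ref{lem:pt}, both of them and $u^2$ occur in $Q$. An element of $T$ makes the coefficients of these two monomials equal, which proves the last assertion.

\emph{The pairs in Table \ref{tab:ab}.} The difference of the two weights is primitive in $\Z^2$. So $A$ is cyclic, say of order $N$, and $\Sigma$ is given by $\lambda\equiv0\bmod N$, where $\lambda$ is the function in the table. For each coordinate $z$, the number $N$ divides a value of $\lambda$ on $\Sigma_z$. The values listed in the table leave only the orders in its last column.

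In rows 2 and 3, $N=8$ forces $q$ to be odd on $\Sigma$, and $N=9$ forces $p+q\equiv1\bmod3$. These contradict Proposition \ref{pp:crit} (b) and (c). Next, \eqref{eq:weights} gives
\[
\begin{array}{ll}
\text{row 4, }N=5:&\Sigma=\{(1,0),(3,-1),(-2,4),(0,3),(2,2)\},\\
\text{row 7, }N=5,10:&\Sigma\subset\{(-1,2),(1,1),(3,0),(0,4)\},\\
\text{row 4, }N=8:&\sigma\Sigma=\{(0,1),(-2,4),(4,-1),(2,2)\},\\
\text{row 5, }N=5:&\sigma\Sigma=\{(0,1),(2,0),(4,-1),(-1,4),(1,3)\}.
\end{array}
\]
Among $\Lambda_0,\dots,\Lambda_3$, these sets meet only $\Lambda_1$, $\Lambda_3$, $\Lambda_2$, $\Lambda_2$, respectively. This contradicts Proposition \ref{pp:crit} (f).

Row 7 with $N=8$ gives (ii). In all remaining cases $N$ is $7$ or $11$ and does not divide $\lambda(0,0)$. This gives (i).
\end{proof}

\section{Non-abelian subgroups in the ordinary case}\label{s:nonab}

\begin{theorem}\label{thm:ord}
Let $X=\{Q=0\}$ be an ordinary GM threefold. Then $G=\Aut(X)$ is one of the following groups:

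(1) an abelian group of order $1,2,3,4$ or $6$;

(2) $C_7$, $C_{11}$, or a conjugate of $\langle\Diag(-1,\xi_8)\rangle\cong C_8$;

(3) $S_3$, $D_8$, $Q_8$, $D_{10}$, $D_{12}$ or $C_3\rtimes C_4$;

(4) a conjugate of $G_0:=\langle\Diag(\xi_8,\xi_8^3),\sigma\rangle\cong SD_{16}$, of $G_1$, or of $G_2$.

\noindent In case (4), $Q$ is $G$-invariant. The spaces of invariant quadrics of $G_0,G_1,G_2$ have dimensions $4,3,4$.
\end{theorem}

\begin{proof}
We may assume $G\subset L$. Let $\overline G$ be its image in $\PGL(2,\C)$.

\emph{Suppose that $\overline G$ is cyclic or dihedral.} After conjugation $G$ normalizes $T$, and $A=G\cap T$ has index $1$ if $G$ is abelian and index $2$ otherwise.

If $|A|\in\{1,2,3,4,6\}$, then $G$ is as in (1), or $G$ is a non-abelian group of order $6$, $8$ or $12$ with a subgroup of index $2$. All such groups appear in (3).

If $A$ is as in Theorem \ref{thm:ab} (iii), then after rescaling by $T$ we have $\sigma\in G$. So $G=A\rtimes\langle\sigma\rangle$ is $D_{10}$, $G_0$ or $G_2$, and $Q$ is $G$-invariant. By the sets $\Sigma$ found above, the invariants of $G_0$ and $G_2$ are spanned by $u^2,h_1^2,h_0h_2$ together with $\tau$ or $a_0^2+a_3^2$, respectively.

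Let $A$ be as in Theorem \ref{thm:ab} (i) or (ii), and suppose $G\neq A$. Conjugation by $G\setminus A$ induces a nontrivial involution of $\widehat A$ which exchanges $x$ and $y$. It fixes $\chi$, since $\chi$ extends to $G$. In case (i) this involution is $-1$, so $\chi=0$, a contradiction. In case (ii), $x$ and $y$ have different orders, again a contradiction. So $G=A$ is as in (2).

\emph{Suppose that $\overline G$ is $A_4$, $S_4$ or $A_5$.} Write $Q=Q_0+\dots+Q_4$, where $Q_m$ is the part with $p+q=m$. The scalar $c\in L$ acts on $Q_m$ by $c^m$. As representations of $\SL(2,\C)$, the parts with $m=2$ and $m=4$ are $S^6\oplus S^2$ and $S^4\oplus\C\Delta$. The quadric $\tau$ lies in $S^6$ and corresponds to the octahedral form $z_0z_1(z_0^4+z_1^4)$.

Let $B\subset B'\subset\SL(2,\C)$ be the binary tetrahedral and binary octahedral groups of this form. After conjugation, $\overline G$ contains the image of $B$. Let $G'$ be the preimage of this image in $G$. Each $Q_m$ is semi-invariant under $G'$ and under scalars, hence under $B$. As $-1\in[B,B]$, we get $Q_1=Q_3=0$. Then Lemma \ref{lem:pt} at $P_u$ and $P_{a_0}$, and Proposition \ref{pp:crit} (a), show that $Q_0,Q_2,Q_4$ are nonzero. Since $L$ fixes $u$, it follows that $Q$ is $G$-invariant.

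The orbits of $A_4$ on $\P^1$ of length less than $12$ have lengths $4,4,6$. The corresponding sextic is $B$-invariant and the two quartics are not. Hence $Q_2$ is a multiple of $\tau$. If $cg\in G'$ with $c\in\C^*$ and $g\in B$, then invariance of $\tau$ gives $c=\pm1$. So $G'\subset B$, and $G'=B$ because $B\to A_4$ does not split. Therefore $Q_4$ is $B$-invariant, and so it is a multiple of $\Delta$.

Thus $Q\in W_1$ has three nonzero coefficients, and $G=G_1$. The same argument shows that $W_1$ is the space of $G_1$-invariants. Finally, $B'$ acts on $\tau$ through the sign character of $S_4$, so
\[
G_1=\{cg\mid g\in B',\ c^2={\rm sgn}(g)\}.
\]
This is the double cover of $S_4$ that contains $B=\SL(2,3)$ and an involution outside $B$, namely $\sigma$. Hence $G_1\cong\GL(2,3)$.
\end{proof}

\section{Special threefolds}

\begin{lemma}\label{lem:cyc}
Suppose that $g\in\PGL(2,\C)$ has order $N$ and multiplies a smooth quadric $Q$ on $V$ by $\varepsilon$. Then one of the following holds:

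(1) $\varepsilon=1$ and $N\le6$;

(2) $\varepsilon=-1$ and $N\in\{2,6,8,10\}$;

(3) $\varepsilon\neq1$ and $N=7$.

\noindent If $g=r_7$, then $\varepsilon=\xi_7^{\pm3}$.
\end{lemma}

\begin{proof}
We may assume that $g=r_N$ and $\varepsilon=\xi_N^k$, so that all weights of $Q$ are congruent to $k$ modulo $N$. If $N\mid k$, then $\Sigma_{b_0}$ shows that $N\le6$. Otherwise, by $\Sigma_{b_5}$ and $\Sigma_{b_1}$, the quadric $Q$ has weights $\alpha$ and $-\beta$ with $\alpha,\beta\in\{3,4,5\}$. Then $N$ divides $\alpha+\beta$ and does not divide $\alpha$. This excludes $N=5$ and $N>10$. Proposition \ref{pp:critsp} excludes $N=3,4,9$, and forces $\alpha=4$ if $N=8$. For $N=6$ and $N=10$ we have $\alpha=N/2$, and for $N=7$ we have $\alpha\in\{3,4\}$.
\end{proof}

\begin{theorem}\label{thm:sp}
Let $Q$ be a smooth quadric on $V$, let $H$ be the stabilizer of $\C Q$, and let $\chi$ be its character on this line. Then $(H,\chi)$ is conjugate to one of the pairs in Table \ref{tab:sp}.
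\end{theorem}

\begin{proof}
If $H$ is $A_4$, $S_4$ or $A_5$, then it is generated by elements of orders $3$ and $4$. So $\chi$ is trivial by Lemma \ref{lem:cyc}.

Let $H=\langle r_N\rangle$. The two characters for $N=7$ are conjugate under $s$. The cases of Lemma \ref{lem:cyc} that are missing from the table are $N=5$, $N=10$, and $N=6$ with $\chi$ trivial. In these cases $Q$ is a sum of terms of weight $0$ and of multiples of $m$ and $s(m)$, where $m=b_0b_1$ or $m=b_0^2$. Both $m$ and $s(m)$ occur, by Lemma \ref{lem:pt}. After rescaling by the torus, $Q$ is $s$-invariant. So $H$ is not the whole stabilizer, a contradiction.

Let $H=\langle r_N,s\rangle$ with $N\ge2$. Then $\chi$ takes the values $\pm1$, so $N\ne7$. If $\chi(r_N)=-1$, then after conjugating by $r_{2N}$ if necessary we have $\chi(s)=1$. For $N=2$ all three nontrivial characters are conjugate. By Lemma \ref{lem:cyc}, the only cases missing from the table have $\chi(r_N)=1$, $\chi(s)=-1$ and $N\in\{4,5,6\}$. Here $Q$ has no component of weight $0$, so $\Sigma(Q)=\{\pm N\}$. Then $r_{2N}$ also stabilizes $\C Q$, a contradiction.
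\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $Y$ be $M$ or $V$, and put $\Gamma=\Aut(Y)$. For a finite subgroup $H\subset\Gamma$ and a character $\chi$ of $H$, let $W(H,\chi)\subset H^0(Y,\mathcal O(2))$ be the corresponding eigenspace. Put
\[
\mu(H,\chi)=\dim W(H,\chi)-1-\dim Z_\Gamma(H),
\]
where $Z_\Gamma(H)$ is the centralizer. We call $(H,\chi)$ \emph{full} if $H$ is the whole stabilizer of $\C Q$ for some smooth $Q\in W(H,\chi)$.

\begin{lemma}\label{lem:count}
Suppose that $W(H,\chi)$ has a smooth member, and that $\mu(H',\chi')<\mu(H,\chi)$ for every full pair with $H'\supsetneq H$ and $\chi'|_H=\chi$. Then $(H,\chi)$ is full.
\end{lemma}

\begin{proof}
Let $U\subset\P W(H,\chi)$ be the set of smooth divisors. Their stabilizers are finite, and there are only finitely many homomorphisms from $H$ to a finite group. So every nonempty fiber of $\Gamma\times U\to|\mathcal O(2)|$ is a finite union of cosets of $Z_\Gamma(H)$. Hence the constructible set $\Gamma U$ has dimension $\dim\Gamma+\mu(H,\chi)$.

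If $(H,\chi)$ were not full, then $\Gamma U$ would be covered by the corresponding sets for the larger full pairs. These have smaller dimension. They are countable in number, since $\Gamma$ has countably many conjugacy classes of finite subgroups. This is impossible over $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii) By \eqref{eq:lift} and Theorem \ref{thm:sp}, it suffices to show that every pair in Table \ref{tab:sp} is full. Each of them is conjugate to the restriction of one of the pairs in Examples \ref{ex} (4)--(10) to a subgroup, so its eigenspace has a smooth member. If $(H',\chi')$ properly contains $(H,\chi)$, then $|H'|$ is a proper multiple of $|H|$, and $\chi'$ is nontrivial whenever $\chi$ is. The table shows that these two conditions imply $\mu(H',\chi')<\mu(H,\chi)$. So Lemma \ref{lem:count} applies.

(iii) The groups in Theorem \ref{thm:ord} that do not appear in (ii) are the twelve listed groups. We show that each occurs. The trivial group occurs by Theorem \ref{thm:known}.

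Let $H\subset L$ be contained in a finite group $H'\subset\Aut(M)$. A translation conjugating $H'$ into $L$ does not change the projection to $L$, so it centralizes $H$. Thus we may always assume $H'\subset L$.

By Theorem \ref{thm:ord}, Examples \ref{ex} (1)--(3) have automorphism groups $\GL(2,3)$, $C_3\rtimes D_8$ and $C_{11}$. The members of $W_4$, $W_5$, $W_6$ are semi-invariant under
\[
\Diag(\xi_5,\xi_5^{-1}),\qquad\Diag(\xi_7^2,\xi_7^{-1}),\qquad\Diag(-1,\xi_8),
\]
respectively. No element of order $8$ in $G_0$ or $G_1$ has the eigenvalue $-1$. So, by Proposition \ref{pp:smord} and Theorem \ref{thm:ord}, general members of these systems have automorphism groups $D_{10}$, $C_7$ and $C_8$.

For the remaining five groups we apply Lemma \ref{lem:count} with the trivial character. Put $\rho_n=\Diag(\xi_n,\xi_n^{-1})$. Each group in the table below lies in $G_1$ or $G_2$, so it has a smooth invariant quadric. The dimensions follow from \eqref{eq:weights} and from $Z_\Gamma(H)=(\C^4)^H\rtimes Z_L(H)$.
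\[
\begin{array}{l|c|c|c}
H&\dim W&\dim Z_\Gamma(H)&\mu\\ \hline
SD_{16}=G_0&4&1&2\\
Q_8=\langle\rho_4,\ \sigma\,\Diag(\xi_8,\xi_8^3)\rangle&5&1&3\\
D_8=\langle\rho_4,\sigma\rangle&7&1&5\\
S_3=\langle\rho_3,\sigma\rangle&9&2&6\\
C_3=\langle\rho_3\rangle&13&4&8
\end{array}
\]
Let $(H',\chi')$ be a larger full pair, and put $\mu'=\mu(H',\chi')$. We use Theorem \ref{thm:ord} to bound $\mu'$.

If $H=G_0$, then $H'$ is conjugate to $G_1$, and $\mu'=1$. If $H$ is $Q_8$ or $D_8$, then $H'$ is conjugate to $G_0$, $G_1$ or $G_2$, and $\mu'\le2$.

If $H=S_3$, then $H'$ has a central involution, which must be the scalar $-1$. Its eigenspaces on $W$ have dimensions $6$ and $3$. So $\mu'\le4$.

If $H=C_3$, then $H'$ contains an involution normalizing $H$. This involution is diagonal or antidiagonal. By \eqref{eq:weights}, its eigenspaces on $W$ have dimensions $7$ and $6$, or $8$ and $5$, in the first case, and at most $9$ in the second. So $\mu'\le7$.

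In every case $\mu'<\mu$, so all five groups occur.

(i) The groups $G_1,\dots,G_{10}$ act faithfully on the threefolds of Example \ref{ex}. Conversely, $C_7$, $C_8$ and $D_{10}$ embed into $G_{10}$, $G_1$ and $G_4$, and all the other groups in (ii) and (iii) were obtained above as subgroups of some $G_i$.

Finally, the orders show that an embedding of one $G_i$ into another can only be an embedding of $G_2$, $G_6$, $G_7$ or $G_9$ into $G_1$, $G_4$ or $G_5$. Each of the former groups contains $C_2\times C_6$, $C_{12}$ or $C_{20}$, and none of the latter does.
\end{proof}

\appendix

\section{Tables}

In Table \ref{tab:ab}, the values of $|\lambda|$ on $\Sigma_z$ are listed in the order of the weights given before Lemma \ref{lem:pt}. The last column contains the numbers $N\notin\{1,2,3,4,6\}$ that divide an entry of each list in that row.

\begin{table}[ht]
\caption{Cyclic groups in the ordinary case}\label{tab:ab}
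{\footnotesize
\[
\begin{array}{|c|l|l|l|l|c|}\hline
&\text{pair}&\lambda&\multicolumn{2}{c|}{\text{values of }|\lambda|\text{ on }\Sigma_z}&N\\ \hline
1&(0,0),(3,1)&p-3q&a_0:10,5,6,7,3&h_2:12,13,9,8,4&\text{none}\\
2&(2,-1),(3,1)&2p-q-5&a_3:13,9,10,11,8&h_2:9,11,8,6,3&8,9,11\\
3&(2,-1),(1,3)&4p+q-7&a_3:11,9,8,7,4&h_0:9,8,5,6,3&8,9\\
4&(1,0),(2,2)&2p-q-2&a_0:8,3,5,7,4&a_3:10,6,7,8,5&5,7,8\\
5&(1,0),(3,1)&p-2q-1&a_0:7,3,4,5,2&h_2:9,10,7,6,3&5,7\\
6&(3,0),(4,0)&q&a_3:4,2,3,4,3&&\text{none}\\
7&(3,0),(0,4)&4p+3q-12&u:12,7,8,9,10&a_3:8,10,7,4,3&5,7,8,10\\ \hline
\end{array}
\]}
\end{table}

In Table \ref{tab:sp}, $C_N=\langle r_N\rangle$ and $D_{2N}=\langle r_N,s\rangle$. A nontrivial character is given by $\chi(r_N)$ for cyclic groups and by $(\chi(r_N),\chi(s))$ for dihedral groups. For these groups $\dim W$ follows from the weight multiplicities in Section \ref{s:ex}. The invariants of $A_4$, $S_4$, $A_5$ have dimensions $2,1,1$ in $S^{12}$ and $1,1,0$ in $S^8$. The group $C_2\times C_4$ appears twice, so the $21$ pairs give $20$ groups.

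\begin{table}[ht]
\caption{Automorphism groups of special GM threefolds}\label{tab:sp}
{\footnotesize
\[
\begin{array}{|c|c|c|c|c||c|c|c|c|c|}\hline
H&\chi&\dim W&\mu&H_\chi&H&\chi&\dim W&\mu&H_\chi\\ \hline
1&1&23&19&C_2&D_6&(1,-1)&3&2&C_3\rtimes C_4\\
C_2&1&13&11&C_2^2&D_8&1&5&4&C_2\times D_8\\
C_2&-1&10&8&C_4&D_{10}&1&4&3&D_{20}\\
C_3&1&9&7&C_6&D_{12}&1&4&3&C_2\times D_{12}\\
C_4&1&7&5&C_2\times C_4&D_{12}&(-1,1)&2&1&C_4\times S_3\\
C_6&-1&4&2&C_{12}&D_{16}&(-1,1)&2&1&D_8\rtimes C_4\\
C_7&\xi_7^3&4&2&C_{14}&D_{20}&(-1,1)&1&0&C_4\times D_{10}\\
C_8&-1&4&2&C_2\times C_8&A_4&1&4&3&C_2\times A_4\\
D_4&1&8&7&C_2^3&S_4&1&3&2&C_2\times S_4\\
D_4&(-1,1)&5&4&C_2\times C_4&A_5&1&2&1&C_2\times A_5\\
D_6&1&6&5&D_{12}&&&&&\\ \hline
\end{array}
\]}
\end{table}

\end{document}
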